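\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

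\begin{document}

\title[A birational Saint-Donat theorem]{A birational Saint-Donat theorem for hyperk\"ahler varieties of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give birationality bounds for hyperk\"ahler varieties of $K3^{[n]}$ type that do not depend on the dimension. Let $X$ be a smooth projective moduli space of stable objects on a twisted $K3$ surface, for instance any projective variety of $K3^{[n]}$ type with Picard number at least four. We first show that $|3L|$ is birational for every big and nef line bundle $L$ on $X$. The constant $3$ is optimal in each dimension. We then show that for an ample $L$ of square at least four, $|2L|$ is birational precisely when no isotropic class has degree one with respect to $L$. Both statements follow for all but finitely many polarized varieties of $K3^{[n]}$ type of any given dimension and degree.
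\end{abstract}

\maketitle

\section*{Introduction}

This article is about the rational maps defined by small multiples of a big and nef line bundle on a hyperk\"ahler variety. We call a linear system \emph{birational} if it maps the variety birationally onto its image. We discuss the third multiple first, and then the second one, for which there are exceptions.

\subsection{The system $|3L|$}
The model for our results is the following theorem of Mayer and Saint-Donat (see \cite{May}, \cite{SD}).

\begin{theorem}\label{SD}
Let $L$ be a big and nef line bundle on a projective $K3$ surface. Then,
\begin{itemize}
\item[(1)] $|mL|$ is birational for $m\geq 3$.
\item[(2)] If no divisor class $f$ satisfies $f^2=0$ and $L\cdot f=1$, then $|L|$ is base point free. If moreover $L^2\geq 4$, then $|2L|$ is birational.
\end{itemize}
\end{theorem}

The constant $3$ also works for abelian varieties of any dimension, by the theorem of Lefschetz. This raises the question whether hyperk\"ahler varieties obey a bound that is independent of the dimension (compare the introductions of \cite{Ri} and \cite{Pi}).

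The known birationality bounds grow with the dimension $2n$. The method of Angehrn and Siu \cite{AS} gives a bound quadratic in $n$. Kapustka, Mongardi, Pacienza and Pokora use it in \cite{KMPP} to treat big line bundles on hyperk\"ahler varieties. Han \cite{Han} recently obtained linear bounds for freeness and birationality of adjoint systems. By Fujita's freeness conjecture, proved in the preprint \cite{OA}, $(2n+1)L$ is globally generated for ample $L$. For varieties of $K3^{[n]}$ type, Rie{\ss} \cite{Ri} classified the fixed divisors of $|L|$ and deduced that $|2L|$ has none. Debarre \cite{De} and Pilastro \cite{Pi} proved that a general polarization is very ample when its degree is large compared with $n$ and with its divisibility. We are not aware of an earlier birationality bound independent of $n$, even for the ample line bundles on Hilbert schemes of points.

\begin{definition}
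A projective variety of $K3^{[n]}$ type is a \emph{twisted moduli space} if it is isomorphic to a moduli space $M_\tau(v)$ of Bridgeland stable objects on a twisted $K3$ surface, as in Theorem \ref{BM}.
\end{definition}

Hilbert schemes of points and smooth projective moduli spaces of sheaves with a generic polarization are examples. So is every projective variety of $K3^{[n]}$ type with Picard number at least four (see \cite{PM}). Our first result is the following, where $q$ denotes the Beauville--Bogomolov form.

\begin{thmA}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] Let $X$ be a twisted moduli space of dimension $2n$ and let $L$ be a big and nef line bundle on $X$. Then $|mL|$ is birational for all $m\geq 3$.
\item[(2)] Fix $d\geq 1$. The same conclusion holds for all but finitely many isomorphism classes of polarized varieties $(X,L)$ of $K3^{[n]}$ type with $q(L)=2d$.
\end{itemize}
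\end{thmA}

In particular $|3L|$ is birational for the general member of each component of each moduli space of polarized varieties of $K3^{[n]}$ type, whatever the degree and the divisibility. An exception in (2) would have Picard number at most three. We expect that there are none, but we do not prove this.

\subsection{The system $|2L|$}
As for surfaces, we call $(X,L)$ \emph{unigonal} if some $f\in\NS(X)$ satisfies $q(f)=0$ and $q(L,f)=1$. In degree at least four this is the only obstruction.

\begin{thmB}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] Let $X$ be a twisted moduli space of dimension $2n$ and let $L$ be an ample line bundle on $X$ with $q(L)\geq 4$. Then $|2L|$ is birational if and only if $(X,L)$ is not unigonal.
\item[(2)] Fix $d\geq 2$. The same equivalence holds for all but finitely many isomorphism classes of polarized varieties $(X,L)$ of $K3^{[n]}$ type with $q(L)=2d$.
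\end{itemize}
\end{thmB}

Here is the idea of both proofs. Write $X=M_\tau(v)$. A primitive $L$ corresponds to a Mukai vector $w$ orthogonal to $v$, and each $E\in X$ has a theta divisor $\Theta_E$ in the second moduli space $Y=M_\tau(w)$, as in strange duality (see \cite{MO}). Apart from two extremal cases, which we treat by hand, we show that for general $E$ any intersection of two components of $\Theta_E$ is coisotropic. The Beauville--Bogomolov form of $Y$ forbids this, and we find that $\Theta_E$ is integral. Next we obtain sections of $3L$ by deforming direct sums $F_1\oplus F_2\oplus F_3$ of points of $\Theta_E$. Their values at $E$ record the compositions $F_j\to E[1]\to F_i[1]$, and these compositions determine $E$.

Several ingredients have antecedents. Counting the moduli of the stable factors of an unstable object is the method of Bayer and Macr\`i \cite{BM2}. The compositions above are analogues of the Szeg\H{o} kernels of bundles on curves (see Ben-Zvi and Biswas \cite{BB}). Bundles on general curves of large genus are recovered from their theta divisors, by other means, by Brivio and Verra \cite{BV} and by Hitching and Hoff \cite{HH}. Our last step needs the faithfulness of the universal Fourier--Mukai functor, discovered by Markman and Mehrotra \cite{MM}.

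Section \ref{prelim} collects the background. Theorems A and B are proved in Sections \ref{secA} and \ref{secB}.

\section{Preliminaries and notations}\label{prelim}

We work over $\CC$. Functors are derived, and shifts are omitted from compositions. A perfect complex has \emph{amplitude} $[a,b]$ if it is locally a complex of vector bundles in these degrees. For an object $A$ on a twisted $K3$ surface we have the trace $\tr\colon\Ext^2(A,A)\to\CC$. The pairing $(a,b)\mapsto\tr(ab)$ is graded symmetric and gives Serre duality.

\subsection{Varieties of $K3^{[n]}$ type}
Let $X$ be projective of $K3^{[n]}$ type with $n\geq2$, and let $\omega$ be its symplectic form. There is a constant $c>0$ such that for all divisors (see \cite{Be})
\begin{equation}\label{BBF}
q(D_1,D_2)=c\int_X D_1\cdot D_2\cdot(\omega\bar\omega)^{n-1}.
\end{equation}
A big and nef $L$ is effective, since $h^0(L)=\binom{q(L)/2+n+1}{n}$.

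Markman attaches to $X$ an even unimodular lattice $\Lambda_X$ of signature $(4,20)$ with a weight two Hodge structure (see \cite[Section 9]{Ma}). One has $H^2(X,\ZZ)=v^\perp\subset\Lambda_X$ for a primitive class $v$ of type $(1,1)$ with $v^2=2n-2$. We need the Torelli theorem in the following form.

\begin{lemma}\label{torelli}
Let $X_1$, $X_2$ be projective of $K3^{[n]}$ type. Let $g\colon H^2(X_1,\ZZ)\to H^2(X_2,\ZZ)$ be a Hodge isometry that extends to an isometry $\Lambda_{X_1}\to\Lambda_{X_2}$. Let $\lambda\in\NS(X_1)_{\mathbb R}$ have positive square, and assume that $\lambda$ and $g(\lambda)$ lie in the closed movable cones. Then there is a birational map $\varphi\colon X_1\dashrightarrow X_2$ with $\varphi_*\lambda=g(\lambda)$.
\end{lemma}

\begin{proof}
The isometry $g$ respects the positive cones, so it is a parallel transport operator by \cite[Theorem 9.8]{Ma}. By \cite[Theorem 1.6]{Ma}, $g=r\circ\varphi_*$, where $\varphi$ is birational and $r$ is a product of reflections in prime exceptional divisors. The closed movable cone is a closed chamber for this reflection group acting on the positive cone \cite[Lemma 6.22]{Ma}. It meets each orbit once, so $\varphi_*\lambda=g(\lambda)$.
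\end{proof}

Such a map $\varphi$ is an isomorphism in codimension one, so it identifies complete linear systems.

\subsection{Moduli of stable objects}
Let $(S,\alpha)$ be a twisted projective $K3$ surface. Let $N$ be the algebraic part of its Mukai lattice $\widetilde H(S,\alpha,\ZZ)$. It is even of signature $(2,\rho(S))$. The vectors $\Omega\in N_\CC$ whose real and imaginary parts span a positive plane form two complex conjugate components. Let $\Stab^\dagger$ be the distinguished component of the space of stability conditions, and write central charges as $Z=(\Omega,-)$. Then $\Stab^\dagger$ is a covering space of the complement, in one of these components $\mathcal P^+$, of the hyperplanes $a^\perp$ with $a^2=-2$. The walls for a fixed class are locally finite, and semistability is open in families (see \cite{Br}, \cite{HMS}, \cite{To}, \cite{BM2}).

The next theorem is due to Bayer and Macr\`i (see \cite{BM1} and \cite[Theorems 3.6 and 12.1]{BM2}). It builds on work of Mukai, O'Grady and Yoshioka.

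\begin{theorem}\label{BM}
Let $v\in N$ be primitive with $v^2>0$, and let $\tau\in\Stab^\dagger$ be $v$-generic with central charge $(\Omega,-)$. Then,
\begin{itemize}
\item[(1)] The moduli space $M=M_\tau(v)$ of stable objects of class $v$ and fixed phase is projective of $K3^{[n]}$ type, with $2n=v^2+2$. The Mukai homomorphism $\theta_v\colon v^\perp\to H^2(M,\ZZ)$ is a Hodge isometry, and it extends to $\widetilde H(S,\alpha,\ZZ)\cong\Lambda_M$.
\item[(2)] The class $\theta_v\big(\operatorname{Im}(-\Omega/(\Omega,v))\big)$ is ample.
\item[(3)] The ample cone is a connected component of the complement, in the positive cone, of the hyperplanes $\theta_v(v^\perp\cap a^\perp)$, where $0\ne a\in N$, $a^2\geq-2$ and $0\leq(a,v)\leq v^2/2$.
\end{itemize}
\end{theorem}

The hyperplanes in (3) are locally finite in the positive cone. Indeed, the projections of the classes $a$ to $v^\perp$ have bounded denominators and their squares are bounded below.

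We will also use the following criterion (see \cite[Sections 2 and 4]{Hu}, \cite[Theorem 1.2]{BM2} and \cite{PM}).

\begin{theorem}\label{crit}
A projective variety $X$ of $K3^{[n]}$ type is a twisted moduli space if $\Lambda_X$ contains a nonzero isotropic class of type $(1,1)$.
\end{theorem}

The \emph{stable factors} of an object $G$ are the Jordan--H\"older factors of its Harder--Narasimhan factors. If $a_1,\dots,a_k$ are their classes, listed with repetitions, then $a_i^2\geq-2$ and we put
\[
\nu_\tau(G)=\sum_{i=1}^k(a_i^2+2).
\]
Universal families exist as twisted complexes. We suppress the Brauer classes from the notation.

\subsection{Mukai's two-form}
A family $\mathcal A$ of objects over a smooth variety defines a two-form $\omega_{\mathcal A}(\xi,\xi')=\tr(\kappa(\xi)\kappa(\xi'))$, where $\kappa$ is the Kodaira--Spencer map (see \cite{Mu}, \cite[Chapter 10]{HL}). Up to a constant it is a component of $\mathrm{ch}_2(\mathcal A)$, computed as the trace of the square of the Atiyah class. Hence it is additive in exact triangles of families. The universal family of a moduli space $M$ gives its symplectic form $\omega_M$.

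\begin{lemma}\label{rank}
Let $\mathcal A$, $\mathcal B$ be families of objects over a smooth irreducible variety $V$, let $\tau\in\Stab^\dagger$, and let $r$ be an integer. Assume that for general $z\in V$ there is an exact triangle $\mathcal A_z\to G\to\mathcal B_z$ with $\nu_\tau(G)\leq r$. Then $\omega_{\mathcal A}+\omega_{\mathcal B}$ has rank at most $r$.
\end{lemma}

\begin{proof}
Consider the data consisting of $z$, an extension class, stable objects $G_1,\dots,G_k$ with $\sum(v(G_i)^2+2)\leq r$, and morphisms $G_1\to G$, $G_2\to\mathrm{cone}(G_1\to G)$, and so on, whose last cone is zero. Stable objects form countably many algebraic families, and the Hom spaces between two families form vector bundles on the strata of a stratification. So these data are parametrized by countably many varieties. As $\CC$ is uncountable, one of them, say $V'$, dominates $V$.

After shrinking $V'$ we may assume that $V'\to V$ is smooth. By additivity, the pullback of $\omega_{\mathcal A}+\omega_{\mathcal B}$ is the sum of the forms of the families $G_i$. The $i$-th of these has rank at most $\dim\Ext^1(G_i,G_i)=v(G_i)^2+2$.
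\end{proof}

\subsection{Theta divisors}

\begin{definition}
An \emph{orthogonal pair} consists of moduli spaces $X=M_\tau(v)$ and $Y=M_{\tau'}(w)$ on $(S,\alpha)$, both as in Theorem \ref{BM}, such that $(v,w)=0$ and $\Ext^i(E,F)=0$ for all $E\in X$, $F\in Y$ and $i\neq0,1$.
\end{definition}

Note that $\dim Y\geq4$. The complex on $X\times Y$ with fibres $\RHom(E,F)$ has amplitude $[0,1]$ and rank zero. Its inverse determinant is an untwisted line bundle with a canonical section. The zero scheme $\Theta$ of this section is supported on the pairs with $\Hom(E,F)\neq0$. We write $\Theta_E\subset Y$ for its fibre over $E$.

The restriction of this line bundle to $\{E\}\times Y$ has class $\pm\theta_w(v)$. Its restriction to $X\times\{F\}$ has class $\pm\theta_v(w)$ and is denoted by $\cL$. The signs will be fixed by effectivity.

For $\phi\in\Hom(E,F)$ and $\psi\in\Ext^1(F,E)$, we view $\phi\psi\in\Ext^1(F,F)$ as a cotangent vector of $Y$ by Serre duality. The spaces $\Hom(E,F)$ and $\Ext^1(F,E)$ have the same dimension.

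\begin{lemma}\label{conormal}
Let $(X,Y)$ be an orthogonal pair and let $E\in X$.
\begin{itemize}
\item[(1)] If $\dim\Hom(E,F)$ is constant along a smooth locally closed $W\subset Y$, then every product $\phi\psi$ at a point of $W$ is conormal to $W$.
\item[(2)] Assume $\Theta_E\neq Y$. A point $F\in\Theta_E$ is smooth if and only if $\dim\Hom(E,F)=1$ and $\phi\psi\neq0$ for generators $\phi$, $\psi$. In that case $\phi\psi$ spans the conormal line.
\end{itemize}
\end{lemma}

\begin{proof}
Near $F$, the complex is given by a square matrix of size $\dim\Hom(E,F)$ that vanishes at $F$. Up to sign, its derivative along $\zeta\in\Ext^1(F,F)$ has entries $\tr(\zeta\phi\psi)$. In (1) the matrix vanishes along $W$. In (2) its determinant is an equation of $\Theta_E$.
\end{proof}

\section{Proof of Theorem A}\label{secA}

We first prove that a general theta divisor is integral, and then that $|3\cL|$ separates the objects with integral theta divisor. Let $v,w\in N$ be orthogonal primitive classes of positive square. We call the pair $(v,w)$ \emph{special} if some $u\in N$ satisfies
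\[
u^2=0\quad\text{and}\quad|(u,v)|+|(u,w)|=1.
\]

\begin{lemma}\label{num}
Assume that $(v,w)$ is not special. Let $a\in N$, and put $x=(a,v)$ and $y=(a,w)$. If $|x|\leq v^2$, $|y|\leq w^2$ and $a\notin\{0,\pm v,\pm w,\pm v\pm w\}$, then $a^2+2\leq|x|+|y|$.
\end{lemma}

\begin{proof}
Changing the signs of $v$ and $w$, we may assume $x,y\geq0$. Let $b$ be the projection of $a$ to the negative definite space $\langle v,w\rangle^\perp$. The integer
\[
\delta(a):=x+y-a^2=x\Big(1-\frac{x}{v^2}\Big)+y\Big(1-\frac{y}{w^2}\Big)-b^2
\]
is a sum of three nonnegative terms. It vanishes only for $a\in\{0,v,w,v+w\}$.

Suppose $\delta(a)=1$. Since $N$ is even, $x+y$ is odd. By symmetry assume that $x$ is odd, so the first term is positive. The second term is at least $1$ if $2\leq y\leq w^2-2$. Hence $y\in\{0,w^2\}$. If $y=w^2$, replace $a$ by $a-w$. Then, if $x>v^2/2$, replace $a$ by $v-a$. Neither step changes $\delta$. Now $y=0$ and $1=\delta(a)\geq x/2$ with $x$ odd. So $x=1$ and $a^2=0$, which makes the pair special.
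\end{proof}

Until the end of Theorem \ref{integral} we assume that $(v,w)$ is not special. Choose the sign of $w$ so that $\Omega_0=v+iw$ lies in $\mathcal P^+$. Let $\tau$ be generic for $v$ and $w$, with central charge $Z=(\Omega,-)$. If $\Omega$ is close enough to $\Omega_0$, the following hold.
\begin{itemize}
\item[(a)] $-\theta_v(w)$ is big and nef on $X=M_\tau(v)$, and $\theta_w(v)$ is big and nef on $Y=M_\tau(w)$.
\item[(b)] Let $\epsilon=\pm1$ and $a^2\geq-2$. If $Z(a)$ lies in the parallelogram spanned by $\epsilon Z(v)$ and $Z(w)$, then $0\leq\epsilon(a,v)\leq v^2$ and $0\leq(a,w)\leq w^2$.
\end{itemize}
For (a), the ample classes of Theorem \ref{BM}(2) correspond to vectors close to $-w/v^2$ and $v/w^2$. A small ball around either vector meets only those hyperplanes of Theorem \ref{BM}(3) that pass through its centre. For (b), as $\Omega$ ranges over a compact neighbourhood of $\Omega_0$, only finitely many classes with $a^2\geq-2$ have $|Z(a)|$ below a given bound. For each of them the assertion follows by continuity.

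We fix such a $\tau$. We take the phases of the objects of $X$ and $Y$ close to $0$ and $1/2$ respectively. Comparing phases and using Serre duality, we see that $(X,Y)$ is an orthogonal pair.

\begin{lemma}\label{unstable}
Let $E\in X$ and $F\in Y$. Let $G$ be the middle term of a non-split triangle $E\to G\to F$ or $F\to G\to E[1]$. If $G$ is not stable, then $\nu_\tau(G)\leq v^2+w^2$.
\end{lemma}

\begin{proof}
Consider the first triangle. The phases of the stable factors lie between those of $E$ and $F$, and their classes $a_i$ add up to $v+w$. So (b) applies to every $a_i$ with $\epsilon=1$. There are at least two factors, hence $a_i\neq v+w$.

If some $a_i=v$, then $G$ has a stable quotient $Q$ of the same phase as $E$. Since $\Hom(F,Q)=0$, the map $E\to Q$ is nonzero. It is then an isomorphism, which splits the triangle. Dually, $a_i\neq w$. Lemma \ref{num} now gives
\[
\nu_\tau(G)\leq\sum_i(a_i,v+w)=v^2+w^2.
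\]
For the second triangle, replace $(E,F)$ by $(F,E[1])$ and take $\epsilon=-1$.
\end{proof}

Let $\mathfrak B$ be the reduced projective scheme of quadruples $(E,F,[\phi],[\psi])$, where $E\in X$, $F\in Y$, $0\neq\phi\in\Hom(E,F)$, $0\neq\psi\in\Ext^1(F,E)$ and $\phi\psi=0$.

\begin{proposition}\label{key}
Let $B$ be an irreducible component of $\mathfrak B$ that dominates $X$, and let $V\subset X\times Y$ be its image. Then both $\omega_Y+\omega_X$ and $\omega_Y-\omega_X$ have rank at most $\dim(X\times Y)-4$ on the smooth locus of $V$.
\end{proposition}

\begin{proof}
Let $B^\circ\subset B$ be a dense subset that is open in $\mathfrak B$ and smooth over $X$. We have $\dim(X\times Y)-4=v^2+w^2$. By Lemmas \ref{rank} and \ref{unstable}, it suffices to show that each pair $(E,F)$ in the image of $B^\circ$ admits non-split triangles of both kinds whose middle terms are not stable.

\smallskip
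\noindent\underline{\textit{Step 1.}} \textit{We have $\psi\phi=0$ at every point of $B^\circ$.} Any $\xi\in\Ext^1(E,E)$ lifts to a tangent vector of $B^\circ$. Let $\zeta\in\Ext^1(F,F)$ be its image in the tangent space of $Y$. Since $\psi$ deforms along $(\xi,\zeta)$, we have $\xi\psi=\pm\psi\zeta$. Hence $\tr(\xi\psi\phi)=\pm\tr(\zeta\phi\psi)=0$, and Serre duality gives $\psi\phi=0$.

\smallskip
\noindent\underline{\textit{Step 2.}} \textit{The triangles $E\to G\to F$.} Take a point of $B^\circ$ and form the triangle
\[
E\xrightarrow{i}G\xrightarrow{p}F\xrightarrow{\psi}E[1].
\]
As $\phi\psi=0$, there is $\tilde\phi\colon G\to F$ with $\tilde\phi i=\phi$. Put $p_t=p+t\tilde\phi$. This gives a family of triangles over $\mathbb A^1$,
\[
E_t\xrightarrow{i_t}G\xrightarrow{p_t}F\xrightarrow{\psi_t}E_t[1].
\]
The map $\phi_t=\tilde\phi i_t$ satisfies $\phi_t\psi_t=0$. So $(E_t,F,[\phi_t],[\psi_t])\in B^\circ$ for $t$ in a Zariski neighbourhood $\Gamma$ of $0$. The Kodaira--Spencer class of the family of cones $E_t$ is $\pm\psi_t\tilde\phi i_t=\pm\psi_t\phi_t$, which is zero by Step 1. Thus $E_t\cong E$ for $t\in\Gamma$. We obtain a morphism $\gamma\colon\Gamma\to\mathbb P\Ext^1(F,E)$, $t\mapsto[\psi_t]$, along which the middle term is always $G$.

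Suppose that all non-split extensions of $F$ by $E$ are stable. If $\gamma$ is constant, then for $t\neq0$ we have $p_t=ph$ for an automorphism $h$ of $G$. As $h$ is a scalar, $\tilde\phi$ is a multiple of $p$. This gives $\phi=0$, a contradiction.

If $\gamma$ is not constant, extend it to $\mathbb P^1$ and pull back the universal extension. We get a triangle
\[
E\boxtimes\cO(k)\to\mathcal G\to F\boxtimes\cO
\]
on $S\times\mathbb P^1$ with $k>0$. By semicontinuity $G$ maps nontrivially to each fibre of $\mathcal G$, so by stability all fibres are isomorphic to $G$. Since $G$ is simple and has no negative self-extensions, $\mathcal G\cong G\boxtimes\cO(l)$ for some $l$. Pushing forward to $S$ gives $(k+1)v+w=(l+1)(v+w)$. Hence $k=0$, again a contradiction.

\smallskip
\noindent\underline{\textit{Step 3.}} \textit{The triangles $F\to G\to E[1]$.} Form the triangle $E\xrightarrow{\phi}F\xrightarrow{j}G\xrightarrow{r}E[1]$. As $\phi\psi=0$, we can write $\psi=r\tilde\psi$ with $\tilde\psi\colon F\to G$. Complete $j_t=j+t\tilde\psi$ to triangles with maps $\phi_t$, $j_t$, $r_t$, and put $\psi_t=r_t\tilde\psi$. Then $\phi_t\psi_t=0$, and the Kodaira--Spencer class of $E_t$ is again $\pm\psi_t\phi_t$. The argument of Step 2 now applies to the curve $t\mapsto[\phi_t]$ in $\mathbb P\Hom(E,F)$.
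\end{proof}

\begin{theorem}\label{integral}
Assume that $(v,w)$ is not special, and choose $\tau$ as above. Then for general $E\in X$, the scheme $\Theta_E$ is a reduced and irreducible divisor in $Y$.
\end{theorem}

\begin{proof}
Take $E$ outside the images of the components of $\mathfrak B$ that do not dominate $X$. For each of the finitely many varieties $V$ of Proposition \ref{key}, we also require that $V\to X$ be smooth at the generic points of the fibre $V_E$.

If $\Theta_E=Y$, let $W=Y$. Otherwise let $W$ be any component of the singular locus of the scheme $\Theta_E$ that has codimension at most two in $Y$. Let $F\in W$ be general, and put $r=\dim\Hom(E,F)$. We claim that $\phi\psi=0$ for some nonzero $\phi$ and $\psi$. If $W=Y$ or $r=1$, this follows from Lemma \ref{conormal}. If $r\geq2$, the same lemma shows that the products $\phi\psi$ lie in a space of dimension at most two. The kernel of the multiplication map therefore meets the Segre variety $\mathbb P^{r-1}\times\mathbb P^{r-1}$, which proves the claim.

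It follows that $\{E\}\times W$ lies in one of the varieties $V$. By Proposition \ref{key}, $V$ has codimension at least two. So $V$ and $W$ both have codimension exactly two, and $W$ is a component of $V_E$. In particular $\Theta_E$ is a reduced divisor.

The rank bound also says that $V$ is coisotropic for both symplectic forms $\omega_Y\pm\omega_X$. Thus the two bivectors $\omega_Y^{-1}\pm\omega_X^{-1}$ vanish on the conormal spaces of $V$, and so does $\omega_Y^{-1}$. At a general point of $\{E\}\times W$, the conormal space of $V$ projects onto the conormal space of $W$ in $Y$. Hence $W$ is coisotropic in $Y$. In particular $\omega_Y|_W$ is degenerate, and
\begin{equation}\label{zero}
\int_W(\omega_Y\bar\omega_Y)^{\dim W/2}=0.
\end{equation}

Suppose that $\Theta_E=D_1+D_2$ with $D_1$, $D_2$ effective and nonzero. They have no common component, and every component of $D_1\cap D_2$ is one of the varieties $W$. By \eqref{BBF} and \eqref{zero}, $q(D_1,D_2)=0$. By (a), the effective divisor $\Theta_E$ is big and nef. So $q(D_i)=q(\Theta_E,D_i)\geq0$, and $D_1$, $D_2$ are orthogonal nonzero classes in the closed positive cone. Such classes are isotropic and proportional. This gives $q(\Theta_E)=0$, whereas $q(\Theta_E)=v^2>0$.
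\end{proof}

We now explain how to recover $E$. Until the end of Proposition \ref{inj}, $(X,Y)$ is an arbitrary orthogonal pair. Let $\mathcal F$ be the universal family of $Y$. For an object $A$ on $S$, let $\Phi(A)$ be the complex on $Y$ with fibres $\RHom(F,A)$. Thus $\Phi$ is the Fourier--Mukai functor with kernel $\mathcal F^\vee$.

For moduli of untwisted Gieseker stable sheaves, the next lemma is contained in \cite[Theorem 1.1]{MM}. We give a proof that covers our setting.

\begin{lemma}\label{faithful}
Let $E$ be a nonzero simple object. Then $\Phi$ is injective on $\Ext^2(E,E)$. Consequently $\Phi(a)\neq0$ for every nonzero morphism $a$ to or from a shift of $E$.
\end{lemma}

\begin{proof}
Tensor $\mathcal F^\vee$ with twisted vector bundles pulled back from $S$ and $Y$ to obtain an untwisted complex $\mathcal G$. The component of $\mathrm{ch}_2(\mathcal G)$ in $H^{0,2}(S)\otimes H^{2,0}(Y)$ is a nonzero multiple of $\omega_Y$. As $\mathrm{ch}_2(\mathcal G)$ is real, its component in $H^0(\Omega^2_S)\otimes H^2(\cO_Y)$ is also nonzero. Since $\Omega^2_S$ is trivial, this component is nonzero at each point $p\in S$.

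For $\xi\in T_pS=\Ext^1(\cO_p,\cO_p)$, the morphism $\Phi(\xi)$ is the Kodaira--Spencer class of $\mathcal F^\vee$, viewed as a family over $S$. So the value of the above component on a basis $\xi_1$, $\xi_2$ of $T_pS$ is a multiple of $\tr\Phi(\xi_1\xi_2)\in H^2(\cO_Y)$. Therefore $\tr\circ\,\Phi$ is nonzero on the line $\Ext^2(\cO_p,\cO_p)$.

Take $p$ in the support of $E$. By Serre duality there are $b\colon E\to\cO_p[i]$ and $c\colon\cO_p[i]\to E[2]$ with $\tr(cb)=\pm\tr(bc)\neq0$. Then $\tr\Phi(cb)=\pm\tr\Phi(bc)\neq0$, and $cb$ spans $\Ext^2(E,E)$. The last assertion follows because, by Serre duality, this generator factors through $a$ up to shift.
\end{proof}

\begin{lemma}\label{detect}
Let $P$ be a complex on $Y$ of amplitude $[1,2]$ and rank zero whose determinant defines an integral divisor $D$. Let $Q$ be a complex of amplitude $[0,2]$ which is of the form $\cV[-1]$ outside a finite set $\Sigma$, with $\cV$ a vector bundle. Let $h\colon P\to Q$ induce the zero map on $H^1$ of the derived fibres at the general point of $D$. Then $h=0$.
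\end{lemma}

\begin{proof}
The complex $P^\vee\otimes Q$ has amplitude $[-2,1]$ and $\dim Y\geq4$. So its local cohomology along $\Sigma$ vanishes in degree zero, and we may remove $\Sigma$.

We have $P=K[-2]$ for a sheaf $K$ which is killed by the equation of $D$, by Cramer's rule. The sequence $0\to\cV\to\cV(D)\to\cV(D)|_D\to0$ therefore gives
\[
\Hom(P,Q)=\Ext^1(K,\cV)\cong\Hom(K,\cV(D)|_D).
\]
The sheaf $\cV(D)|_D$ is torsion free on $D$. Hence $h$ is determined by its fibre at the generic point of $D$. After a twist by $\cO(-D)$, this fibre is the map on $H^1$.
\end{proof}

Assume that $\Theta_E$ is an integral divisor. For a smooth point $F$ of $\Theta_E$, choose generators $\phi_F\in\Hom(E,F)$ and $\psi_F\in\Ext^1(F,E)$. Put
\[
s(F_1,F_2)=\phi_{F_1}\psi_{F_2}\in\Ext^1(F_2,F_1).
\]

\begin{lemma}\label{nonzero}
Assume that $\Theta_E$ is an integral divisor. Let $F\in Y$ and $0\neq\psi\in\Ext^1(F,E)$. Then $\phi_{F_1}\psi\neq0$ for general $F_1\in\Theta_E$. In particular $s$ is nonzero on a dense open subset of $\Theta_E\times\Theta_E$.
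\end{lemma}

\begin{proof}
By Serre duality, $\Psi(A)=\Phi(A)^\vee[-2]$ has fibre $\RHom(A,F_1)$ at $F_1\in Y$. The morphism $\Psi(\psi)\colon\Psi(E[1])\to\Psi(F)$ is nonzero by Lemma \ref{faithful}. Its source and target satisfy the hypotheses of Lemma \ref{detect}, with $D=\Theta_E$ and $\Sigma=\{F\}$. On $H^1$ of the fibres at $F_1$ it induces $\phi_{F_1}\mapsto\pm\phi_{F_1}\psi$.
\end{proof}

\begin{proposition}\label{recover}
Let $E,E'\in X$ have the same integral theta divisor $D$. Let $\bF$ be a finite direct sum of objects of $Y$, and let $\phi\colon E\to\bF$ and $\phi'\colon E'\to\bF$ be morphisms. Assume the following.
\begin{itemize}
\item[(1)] The map $\phi_*\colon\Ext^1(F,E)\to\Ext^1(F,\bF)$ is injective for $F$ outside a closed subset of codimension at least three in $Y$.
\item[(2)] For general $F\in D$, the maps $\phi_*$ and $\phi'_*$ have the same image in $\Ext^1(F,\bF)$.
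\end{itemize}
Then $E\cong E'$.
\end{proposition}

\begin{proof}
Write $\Phi(E)=K[-2]$ and $\Phi(E')=K'[-2]$. The sheaves $K$ and $K'$ have projective dimension one on $Y$ and are generically line bundles on $D$. Let $U\subset Y$ be the complement of the subset in (1) and of the summands of $\bF$. On $U$ we have $\Phi(\bF)=\cV[-1]$ for a vector bundle $\cV$. The morphisms $\Phi(\phi)$ and $\Phi(\phi')$ are the classes of extensions
\[
0\to\cV\to\cW\to K\to0,\qquad 0\to\cV\to\cW'\to K'\to0.
\]
At $F\in U$ we get the exact sequence
\[
0\to\Tor_1(\cW,\CC(F))\to\Ext^1(F,E)\xrightarrow{\phi_*}\cV|_F\to\cW|_F,
\]
and similarly for $\cW'$. By (1), $\cW$ is locally free on $U$. By (2), $\cW'$ is free at the generic point of $D$.

At that point, $\cW$ is generated by $\cV$ and $e/z$, where $z$ is an equation of $D$ and $e\in\cV$ lifts a generator of the image of $\phi_*$. By (2), the same holds for $\cW'$. So the identity of $\cV$ extends to a map $\cW'\to\cW$ in codimension one. It extends to all of $U$ because $\cW$ is locally free. We obtain $g\colon K'|_U\to K|_U$ with $\Phi(\phi)\circ g=\Phi(\phi')$ on $U$. The sheaf $K$ has depth at least two along $Y\setminus U$, so $g$ extends to $Y$. The equality then holds on $Y$ by Lemma \ref{detect}.

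Since $\phi'\neq0$, there is $\eta\colon\bF\to E'[2]$ with $\eta\phi'\neq0$. By Lemma \ref{faithful},
\[
\Phi(\eta\phi)\circ g=\Phi(\eta\phi')\neq0.
\]
Thus $\eta\phi$ is a nonzero element of $\Ext^2(E,E')=\Hom(E',E)^\vee$. As $E$ and $E'$ are stable of the same phase, they are isomorphic.
\end{proof}

The next lemma produces the sections of $m\cL$ that we need. Let $F_1,\dots,F_m\in Y$ be distinct, and put $\bF=\bigoplus F_i$. Write $e\in\Ext^1(\bF,\bF)$ as a matrix with entries $e_{ij}\in\Ext^1(F_j,F_i)$. We call $e$ \emph{admissible} if $e^2=0$ and the only endomorphisms of $\bF$ that commute with $e$ are the scalars. Note that $e_{ii}^2=0$, and that $\Ext^2(F_j,F_i)=0$ for $i\neq j$. So the first condition says that $\sum_{j\neq i}\tr(e_{ij}e_{ji})=0$ for each $i$.

\begin{lemma}\label{sections}
Let $E,E'\in X$ have integral theta divisors and the same image under $|m\cL|$. Then $\Theta_E=\Theta_{E'}$. Let $F_1,\dots,F_m$ be distinct smooth points of this divisor. Put $s_{ij}=s(F_i,F_j)$, and define $s'_{ij}$ from $E'$ in the same way. Then there is a constant $c\neq0$ such that for every admissible $e$,
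\begin{equation}\label{det}
\det\big(\tr(e_{ij}s'_{ji})\big)_{i,j}=c\,\det\big(\tr(e_{ij}s_{ji})\big)_{i,j}.
\end{equation}
\end{lemma}

\begin{proof}
Each $F\in Y$ gives a section of $\cL$ that vanishes at $E$ exactly when $F\in\Theta_E$. Taking $m$-th powers shows that $E$ and $E'$ are not base points, and that $\Theta_E=\Theta_{E'}$.

We claim that an admissible $e$ is the tangent vector of a deformation of $\bF$ over $R=\CC[t]/(t^{m+1})$. Represent $\bF$ by a bounded complex of twisted vector bundles, and work in the Dolbeault algebra of its endomorphisms. We solve $d\beta+\beta^2=0$ order by order, with $\beta=\sum_{k\geq1}t^k\beta_k$ and $[\beta_1]=e$. The term $\beta_2$ exists because $e^2=0$.

For $k\geq2$, the obstruction to finding $\beta_{k+1}$ is the class of $\frac12\sum_{i+j=k+1}[\beta_i,\beta_j]$, which has trace zero. Adding a cocycle $x$ to $\beta_k$ changes this class by $[e,x]$. The map $[e,-]\colon\Ext^1(\bF,\bF)\to\Ext^2(\bF,\bF)$ is Serre dual, up to sign, to $[e,-]\colon\Hom(\bF,\bF)\to\Ext^1(\bF,\bF)$. The kernel of the latter consists of the scalars. So the image of the former is the whole traceless part, and the obstruction can be removed. This proves the claim.

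Let $\bF_R$ be such a deformation. The complex on $X\times\operatorname{Spec}R$ with fibres $\RHom(-,\bF_R)$ has amplitude $[0,1]$ and rank zero. Its inverse determinant is a deformation of $m\cL$, which is trivial because $H^1(\cO_X)=0$. We can therefore write its canonical section as $\sum t^k\vartheta_k$ with $\vartheta_k\in H^0(X,m\cL)$.

Over the point $E$, the complex is $R^m\to R^m$ with matrix $\pm te_*+O(t^2)$, where $e_*\colon\Hom(E,\bF)\to\Ext^1(E,\bF)$ is composition with $e$. Hence $\vartheta_m(E)=\pm\det(e_*)$. The generators $\phi_{F_j}$ and $\psi_{F_i}$ trivialize the fibre of $m\cL$ at $E$, independently of $e$. In this trivialization $\vartheta_m(E)$ is the determinant on the right of \eqref{det}, up to a fixed sign. The same holds for $E'$. By hypothesis, the evaluation maps at $E$ and $E'$ on $H^0(m\cL)$ are proportional, which gives \eqref{det}.
\end{proof}

\begin{proposition}\label{inj}
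Let $(X,Y)$ be an orthogonal pair. The map defined by $|3\cL|$ is injective on the set of $E\in X$ for which $\Theta_E$ is an integral divisor.
\end{proposition}

\begin{proof}
Let $E$, $E'$ be two such points with the same image, and let $D$ be their common theta divisor. By Lemma \ref{conormal}(2), we may choose the generators so that $s(F,F)=s'(F,F)\neq0$ at each smooth point $F$ of $D$.

Take three distinct smooth points. Let $e$ have arbitrary diagonal entries, nonzero entries $e_{21}$, $e_{32}$, $e_{13}$, and zeros elsewhere. Then $e$ is admissible, and the determinant for $E$ in \eqref{det} equals
\[
\prod_{i=1}^3\tr(e_{ii}s_{ii})+\tr(e_{21}s_{12})\tr(e_{32}s_{23})\tr(e_{13}s_{31}).
\]
Varying the diagonal entries shows that $c=1$. Varying the other entries then gives
\begin{equation}\label{cycle}
s_{12}\otimes s_{23}\otimes s_{31}=s'_{12}\otimes s'_{23}\otimes s'_{31}.
\end{equation}

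Fix a general $F_0\in D$. By Lemma \ref{nonzero} there is a dense open set $D^\circ$ of smooth points $F_1\neq F_0$ such that $s(F_0,F_1)\neq0$ and $s(F_1,F)\neq0$ for general $F\in D$. Consider the projective scheme of pairs $(F,[\psi])$ with $F\in Y$ and $0\neq\psi\in\Ext^1(F,E)$. For $F_1\in D^\circ$, the condition ``$F=F_1$ or $\phi_{F_1}\psi=0$'' defines a closed subset. These subsets have empty intersection by Lemma \ref{nonzero}, so finitely many of them already do. Let $F_1,\dots,F_k\in D^\circ$ be the corresponding points. Then
\[
\phi=(\phi_{F_i})\colon E\to\bigoplus_{i=1}^kF_i
\]
satisfies condition (1) of Proposition \ref{recover}.

Apply \eqref{cycle} to the triple $(F_0,F_i,F)$ with $F\in D$ general. The three factors on the left are nonzero. Hence there are nonzero scalars $c_i$ and $c_F$ with
\[
s'(F_0,F_i)=c_i\,s(F_0,F_i),\qquad s'(F,F_0)=c_F\,s(F,F_0),\qquad c_ic_F\,s'(F_i,F)=s(F_i,F).
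\]
Put $\phi'=(c_i\phi'_{F_i})$. Then $c_F\,\phi'\psi'_F=\phi\psi_F$, which is condition (2). So $E\cong E'$.
\end{proof}

We can now prove Theorem A. The two kinds of special pairs lead to Hilbert schemes and to Beauville--Mukai systems.

\begin{proof}[Proof of Theorem A(1)]
Big and nef line bundles are effective, so we may assume that $L$ is primitive and $m=3$. Put $q(L)=2d$. We view $v$ and $L$ as orthogonal classes in $\Lambda_X=\widetilde H(S,\alpha,\ZZ)$.

\smallskip
\noindent\underline{\textit{Case 1.}} \textit{The pair $(v,L)$ is not special.} Choose $w=\pm L$ and $\tau$ as for Theorem \ref{integral}. By (a) and Lemma \ref{torelli}, we may replace $(X,L)$ by $(M_\tau(v),-\theta_v(w))$. By Theorem \ref{integral} the general $\Theta_E$ is an integral divisor. In particular $\cL=\pm L$ is effective, so $\cL=L$. Proposition \ref{inj} shows that $|3L|$ is generically injective, hence birational.

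\smallskip
\noindent\underline{\textit{Case 2.}} \textit{There is an isotropic $u\in N$ with $(u,v)=1$ and $(u,L)=0$.} The classes $u$ and $v$ span a unimodular hyperbolic plane. Its complement is a $K3$ lattice that contains $L$. By surjectivity of the period map, this complement is Hodge isometric to $H^2(T,\ZZ)$ for a projective $K3$ surface $T$. After a sign change and reflections, $L$ corresponds to a big and nef class $H$.

Send $u$ to $(0,0,-1)$ and $v$ to $(1,0,1-n)$. By Lemma \ref{torelli} we may then assume that $X=T^{[n]}$ and that $L$ is the line bundle induced by $H$. We have $H^0(3L)=\operatorname{Sym}^nH^0(3H)$. The associated map sends $\{p_1,\dots,p_n\}$ to the product of the $n$ evaluation functionals on $H^0(3H)$. It is birational by Theorem \ref{SD}(1) and unique factorization.

\smallskip
\noindent\underline{\textit{Case 3.}} \textit{The pair $(X,L)$ is unigonal and Case 2 does not apply.} Let $f\in\NS(X)$ be isotropic with $q(L,f)=1$. A sequence of reflections in prime exceptional divisors moves $f$ into the closed movable cone, and each reflection subtracts an effective class (see \cite[Section 3]{Ri}). So $q(L,f)$ does not increase, and it stays positive. We may thus assume that $f$ lies in the closed movable cone.

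The classes $f$ and $L$ span a unimodular hyperbolic plane. As in Case 2, there is a $K3$ surface $T$ and a Hodge isometry $\Lambda_X\cong\widetilde H(T,\ZZ)$ under which
\[
v=(0,H,0),\qquad L=(1,0,-d),\qquad f=(0,0,-1),
\]
with $H$ big and nef. An isotropic class on $T$ of degree one with respect to $H$ would put us in Case 2. So $|H|$ is base point free by Theorem \ref{SD}(2), and its general member is a smooth connected curve of genus $n$.

Let $A$ be a large real multiple of an ample class on $T$, chosen so that $k=A^2/2-d$ is positive and irrational. Let $\sigma$ be Bridgeland's stability condition with $\Omega=(1,iA,-A^2/2)$. Its heart is the tilt of $\operatorname{Coh}(T)$ at slope zero \cite{Br}.

Every line bundle $\xi$ of degree $n-1$ on a smooth $C\in|H|$ is $\sigma$-stable of phase $1/2$. Indeed, a proper stable subobject of phase at least $1/2$ is a sheaf whose class $(r,c,s)$ satisfies $0\leq A\cdot c\leq A\cdot H$ and $s\geq rA^2/2$. If $r=0$, it is a proper subsheaf of $\xi$, so $s<0$, which is absurd. If $r>0$, the Hodge index theorem gives
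\[
A^2\leq2rs\leq c^2+2\leq\frac{(A\cdot H)^2}{A^2}+2,
\]
which fails for $A$ large.

Let $\tau$ lie in a chamber for $v$ adjacent to $\sigma$. The sheaves $\xi$ form a dense open subset of $M_\tau(v)$. The vector $\operatorname{Im}(-\Omega/(\Omega,v))$ is a positive multiple of $L+kf$. So $\theta_v(L+kf)$ is nef, by Theorem \ref{BM}(2) and continuity. Lemma \ref{torelli} gives a birational map $X\dashrightarrow M_\tau(v)$ that sends $L+kf$ to $\theta_v(L+kf)$. Since $k$ is irrational, it sends $L$ to $\theta_v(L)$. We may thus assume that $X=M_\tau(v)$.

Let $Y=T^{[d+1]}$, viewed as the moduli space of the shifted ideal sheaves $I_W[1]$, which have class $-L$. These are $\sigma$-semistable of phase $1$, and the objects of $X$ are $\sigma$-semistable of phase $1/2$. So $(X,Y)$ is an orthogonal pair.

A general $\xi$ has no cohomology, so $\RHom(\xi,I_W[1])\cong\RHom(\xi,\cO_W)$, and this holds in families. Hence $\Theta_\xi$ is supported on the set of $W$ that meet $C$. It does not contain the Hilbert--Chow divisor. On the locus of reduced $W=\{p_0,\dots,p_d\}$ it has the equation $\prod z_i(p_i)$, where the $z_i$ are local equations of $C$. As $C$ is integral, $\Theta_\xi$ is an integral divisor. We conclude as in Case 1.
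\end{proof}

\begin{proof}[Proof of Theorem A(2)]
The pairs $(X,L)$ in question have a quasi-projective moduli space with finite-to-one period map (see \cite[Section 8]{Ma}). By Kodaira vanishing, the formation of $H^0(3L)$ commutes with base change. So the locus where $|3L|$ is not birational is constructible. Suppose that it is infinite. Then there is a family $(X_t,L_t)$ of such pairs over a disc whose period $[\sigma_t]\in\mathbb P(L^\perp_\CC)$ is not constant. We apply the usual density argument for Noether--Lefschetz loci.

The plane $\langle\sigma_0,\bar\sigma_0\rangle$ contains only two isotropic lines. Hence some real class $\lambda_0\in L^\perp$ is orthogonal to $\sigma_0$ but not to every $\sigma_t$. It has negative square, and we scale it so that $q(\lambda_0)=-2d$. The lattice $L^\perp$ is indefinite of rank $22$. By Meyer's theorem the quadric $q(\lambda)=-2d$ in $L^\perp_{\mathbb R}$ has a rational point, so its rational points are dense.

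Take such a rational $\lambda$ close to $\lambda_0$. By Hurwitz's theorem, $q(\lambda,\sigma_t)=0$ for some $t$. Then $L+\lambda$ is a nonzero rational isotropic class of type $(1,1)$ on $X_t$. By Theorem \ref{crit}, $X_t$ is a twisted moduli space. This contradicts part (1).
\end{proof}

\section{Proof of Theorem B}\label{secB}

The sections of $2L$ give only the line spanned by $s(F_1,F_2)$, without the relation \eqref{cycle}. We must therefore apply Proposition \ref{recover} with a single summand. The following lemma makes this possible.

Let $(v,w)$ be a pair that is not special, with $\Omega_0=v+iw\in\mathcal P^+$. Assume in addition that no class of square $-2$ is orthogonal to both $v$ and $w$. Then there is a stability condition $\sigma_0$ with central charge $Z_0=(\Omega_0,-)$. We choose $\tau$ as for Theorem \ref{integral}, and so close to $\sigma_0$ that $\tau$-semistable objects of classes $w$ and $w-v$ are $\sigma_0$-semistable. Put $X=M_\tau(v)$ and $Y=M_\tau(w)$.

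\begin{lemma}\label{codim}
Let $E\in X$ and $F_1\in\Theta_E$ be general. Then the map $\Ext^1(F,E)\to\Ext^1(F,F_1)$ induced by $\phi_{F_1}$ is injective for $F$ outside a closed subset of codimension at least three in $Y$.
\end{lemma}

\begin{proof}
By Theorem \ref{integral}, a unique component of $\Theta$ dominates $X$. Let $\Theta^*$ be a smooth dense open subset of it on which $\dim\Hom(E,F_1)=1$. The cones $C$ of the maps $E\to F_1$ form a family over $\Theta^*$ with two-form $\omega_Y-\omega_X$. Since $\Theta^*$ is a hypersurface, this form has rank $v^2+w^2+2$. By Lemmas \ref{rank} and \ref{unstable} and openness of semistability, the general $C$ is $\tau$-semistable. We shrink $\Theta^*$ so that every $C[-1]$ is $\sigma_0$-semistable. Its class is $v-w$ and its phase lies in $(-1/2,0)$.

If the lemma is false, there is a smooth irreducible locally closed $V\subset\Theta^*\times Y$ of codimension at most two along which the map is not injective. At a point $(E,F_1,F)$ of $V$, a nonzero element of the kernel lifts to a nonzero map $F\to C$. This defines a non-split triangle
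\[
C[-1]\to G\to F,
\]
where $G$ has class $v$. The sum of the two-forms of the families $C[-1]$ and $F$ has rank $v^2+2w^2+4$ on $\Theta^*\times Y$. So it has rank at least $v^2+2w^2$ on $V$. By Lemma \ref{rank}, we get a contradiction once we prove that
\begin{equation}\label{bound}
\nu_{\sigma_0}(G)\leq v^2+2w^2-2.
\end{equation}

Let $a_i$ be the classes of the $\sigma_0$-stable factors of $G$. We have
\[
Z_0(a_i)=b_iZ_0(v-w)+c_iZ_0(w),\qquad b_i,c_i\geq0,\qquad\sum b_i=\sum c_i=1.
\]
Thus $x_i=(a_i,v)=b_iv^2$ and $y_i=(a_i,w)=(c_i-b_i)w^2$. It follows that $\sum|y_i|\leq2w^2$, with equality only if $b_ic_i=0$ for all $i$.

Suppose that equality holds. Then the first Harder--Narasimhan factor $G_1$ of $G$ has phase $1/2$ and $Z_0(G_1)=Z_0(F)$. Work in the heart of objects with phases in $(-1/2,1/2]$. The kernel of $G_1\to F$ is a subobject of $C[-1]$, and it has phase $1/2$ if it is nonzero. So it vanishes. Then $G_1\to F$ is an isomorphism, and the triangle splits, which is false.

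Hence the inequality is strict. As $\sum y_i=0$, we get $\sum|y_i|\leq2w^2-2$ and $|y_i|<w^2$. Therefore Lemma \ref{num} applies to every $a_i\neq v$. If some $a_i=v$, then it is the only factor, and $\nu_{\sigma_0}(G)=v^2+2$. Otherwise $\nu_{\sigma_0}(G)\leq\sum(x_i+|y_i|)$. In both cases \eqref{bound} holds.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
If $L$ is not primitive, then $(X,L)$ is not unigonal and $|2L|$ is birational by Theorem A. Assume that $L$ is primitive. Since $L$ is ample, Theorem \ref{BM}(3) shows that no class of square $-2$ is orthogonal to both $v$ and $L$. It also shows that Case 2 in the proof of Theorem A does not occur.

If $(X,L)$ is unigonal, we are therefore in Case 3. Take a smooth $C\in|H|$ and a subscheme $W$ disjoint from $C$. On $\Pic^{n-1}(C)$, the section of $\cL$ given by $I_W[1]$ cuts out Riemann's theta divisor. The linear system of twice this divisor factors through the involution $\xi\mapsto K_C\otimes\xi^{-1}$. These Jacobians cover a dense open set, so $|2L|$ is not birational.

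Now assume that $(X,L)$ is not unigonal. Then $(v,L)$ is not special. As in Case 1, we may assume that $X$ and $Y$ are as in Lemma \ref{codim} and that $L=\cL$. Let $E$, $E'$ be two points that satisfy the conclusions of Theorem \ref{integral} and Lemma \ref{codim} and have the same image under $|2\cL|$. Let $D$ be their common theta divisor. As before, choose the generators so that $s(F,F)=s'(F,F)$.

Let $F_1,F_2\in D$ be general. A matrix $e$ is admissible if $e_{12}$ and $e_{21}$ are nonzero and $\tr(e_{12}e_{21})=0$. The determinant for $E$ in \eqref{det} is
\[
\tr(e_{11}s_{11})\tr(e_{22}s_{22})-\tr(e_{12}s_{21})\tr(e_{21}s_{12}).
\]
Varying the diagonal entries gives $c=1$. So the bilinear form
\[
(e_{12},e_{21})\mapsto\tr(e_{12}s_{21})\tr(e_{21}s_{12})-\tr(e_{12}s'_{21})\tr(e_{21}s'_{12})
\]
vanishes wherever $\tr(e_{12}e_{21})$ does. It is therefore a multiple of $\tr(e_{12}e_{21})$. The first form has rank at most two. The second has rank $\dim\Ext^1(F_1,F_2)=q(L)\geq4$. Hence the multiple is zero, that is,
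\[
s_{21}\otimes s_{12}=s'_{21}\otimes s'_{12}.
\]
The left side is nonzero by Lemma \ref{nonzero}, so $s_{12}$ and $s'_{12}$ span the same line.

Thus, for general $F_1$, the maps $\phi_{F_1}$ and $\phi'_{F_1}$ satisfy condition (2) of Proposition \ref{recover}. Condition (1) is Lemma \ref{codim}. We conclude that $E\cong E'$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Unigonal pairs are twisted moduli spaces by Theorem \ref{crit}, so part (1) applies to them. They form a finite union of Heegner divisors in the moduli space, because $2df-L$ is a class of fixed square $-2d$ in $L^\perp$. The pairs that are not unigonal and for which $|2L|$ is not birational therefore form a constructible set. This set contains no twisted moduli space, so it is finite by the proof of Theorem A(2).
\end{proof}

We end with examples showing that the numerical hypotheses cannot be weakened.

\begin{example}
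Let $T$ be a $K3$ surface with $\Pic(T)=\ZZ H$ and $H^2=2n-2$, and let $X$ be the moduli space of stable sheaves of class $v=(0,H,0)$. For $d\gg0$, the class $L=\theta_v(1,0,-d)$ is ample by Theorem \ref{BM}(2), and $(X,L)$ is unigonal. By Theorem B, $|2L|$ is not birational. So the constant $3$ in Theorem A is optimal for every $n$, even for ample line bundles of arbitrarily large degree.

Now let $T$ be a very general quartic surface, let $X=T^{[2]}$, and let $L$ be the pullback of the Pl\"ucker class under the finite secant map $X\to\operatorname{Gr}(2,4)$. Then $L$ is ample and $q(L)=2$. The lattice $\NS(X)=\langle4\rangle\oplus\langle-2\rangle$ has no nonzero isotropic class, so $(X,L)$ is not unigonal. The pair is a specialization of double EPW sextics, and their covering involutions specialize to Beauville's involution of $X$ (see \cite{De}). On a double EPW sextic, $H^0(2L)=\operatorname{Sym}^2H^0(L)$, since both have dimension $21$ and the sextic lies on no quadric. So the involution acts on $H^0(2L)$ by a scalar, and this persists on $X$. Hence $|2L|$ is not birational, and the hypothesis $q(L)\geq4$ in Theorem B is needed.
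\end{example}

\end{document}
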